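# Families index for manifolds with iterated fibered cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a families index theorem for twisted Dirac operators of product-type iterated fibered cusp metrics on stratified spaces of arbitrary depth. The operators on the links need not be invertible: we ask only that they be Fredholm and that their null spaces form vector bundles. Under this assumption we characterize the Fredholm families, show that the eta forms of the links converge, and compute the Chern character of the index. It is the Atiyah–Singer integral corrected by two eta terms for each singular stratum. An index formula for fibered corner metrics follows.

## Introduction

Orbit spaces, algebraic varieties and many moduli spaces are stratified, and the links of their strata are usually singular as well. The regular part of such a space carries two standard kinds of metric. Wedge metrics are incomplete and are built by iterating cones. Iterated fibered cusp metrics are complete and are built by iterating hyperbolic cusps. This article proves the families index theorem for metrics of the second kind, in any depth.

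In depth one the index was computed by Vaillant [V], assuming that the Dirac operators on the links have null spaces of constant rank. Albin and Rochon [AR] treated families. Conformally related metrics were handled by Moroianu [Mo] and by Leichtnam, Mazzeo and Piazza [LMP], and incomplete cusp edges by Liu [L]. See [GSV] for a survey.

In higher depth, Debord, Lescure and Rochon [DLR] introduced the metrics considered here, together with a pseudodifferential calculus and a Fredholm criterion for fully elliptic operators. Hunsicker and Rochon [HR] studied their $L^2$ cohomology. To our knowledge no index formula was available beyond depth one, even for a single operator that is invertible on every link. The closest result is the families index theorem of Albin and Gell-Redman [AGR] for wedge metrics, in which the (perturbed) link operators are invertible and the resolvent is compact. The theorems of Müller [Mü] and Bunke [Bu] for manifolds with corners concern cylindrical ends, along which nothing collapses.

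Null spaces on the links create difficulties that are absent in depth one. The links themselves then have continuous spectrum, their heat operators are not of trace class, and the domains of their Dirac operators vary along the stratum. Even the existence of the terms in the formula has to be proved.

## Statement of results

Let $M\to B$ be a bundle whose fibers are interiors of compact $n$-manifolds with fibered corners, that is, resolutions of stratified spaces. Each boundary hypersurface $H$ fibers over a stratum,
$$Z_H - H\longrightarrow Y_H\longrightarrow B,$$
and the hypersurfaces are partially ordered. Write $r_H=-\log x_H$, where $x_H$ is a boundary defining function. A **product-type iterated fibered cusp metric** is given near $H$ by
$$g=g_{Y_H}+w_H^{-2}\big(dr_H^2+e^{-2r_H}g_{Z_H}\big),\qquad w_H=\exp\sum_{H'<H}r_{H'},\tag{1}$$
where $g_{Y_H}$ and $g_{Z_H}$ are metrics of the same kind and of smaller depth. In depth one $w_H=1$, and (1) is the fibered hyperbolic cusp $dx^2/x^2+g_Y+x^2g_Z$.

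Assume that $M/B$ and all the $Y_H/B$ are spin. Let $D$ be the family of Dirac operators twisted by a product-type bundle $W$. Each $H$ has a **vertical family** $D^V_H$ of Dirac operators on the links $Z_H$, parametrized by $Y_H$.

The **constant rank assumption** is that every $D^V_H$ is Fredholm on $L^2$, with null spaces of locally constant dimension. These null spaces then form a bundle $\mathcal K_H\to Y_H$ with a projected connection. The Dirac operators of $Y_H/B$ twisted by $\mathcal K_H$ make up the **horizontal family** $D^{\mathcal K}_H$.

Let $\mathbb A$ be the rescaled Bismut superconnection over $B\times\mathbb R^+_\sigma$, where $\sigma=\sqrt t$. We define $\operatorname{Ch}(\mathbb A)$ by integrating the *pointwise* supertrace of $e^{-\mathbb A^2}$ over the fibers. For a Fredholm family with null space of constant rank we set
$$\hat\eta(M/B)=-\int_0^\infty\iota_{\partial_\sigma}\operatorname{Ch}(\mathbb A)\,d\sigma .\tag{2}$$
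For closed fibers this is the eta form of Bismut and Cheeger [BC].

We apply (2) to the family of links $H/Y_H$, and also to
$$C_H=(\mathbb R/\mathbb Z)_r\times Y_H,\qquad\text{with metric } g_{Y_H}+w_H^{-2}dr^2,$$
twisted by $\mathcal K_H$ with the connection $\nabla^{\mathcal K}+i\theta\,dr$. The latter is a family over $B\times\mathbb R_\theta$, and we put
$$\hat\eta^{\rm hor}_H=-\int_0^{2\pi}\iota_{\partial_\theta}\hat\eta(C_H)\,d\theta.\tag{3}$$
This is an eta form of the indicial family, in the spirit of Melrose [Me]. When $Y_H/B$ has closed fibers it is the usual eta form of $D^{\mathcal K}_H$.

**Theorem 1.** *Let $D$ satisfy the constant rank assumption. The depth is arbitrary.*

*(i) The horizontal families have compact resolvent, and $D$ is a Fredholm family if and only if all of them are invertible.*

*(ii) If $D$ is Fredholm, $n$ is even and $B$ is compact, then in $H^{\rm even}(B)$*
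$$\operatorname{Ch}(\operatorname{Ind}D)=\int_{M/B}\hat A(M/B)\operatorname{Ch}(W)-\sum_H\int_{Y_H/B}\hat A(Y_H/B)\,\hat\eta(H/Y_H)-\sum_H\hat\eta_H^{\rm hor}.\tag{4}$$
*All the integrals, including those defining the eta forms, converge absolutely to smooth forms.*

*(iii) If $D$ is Fredholm, $n$ is even and $\ker D$ has constant rank, then the Chern character form of $\ker D$, with its projected connection, equals the right side of (4) minus $d\hat\eta(M/B)$.*

Thus the corners contribute no further terms. In depth one, Theorem 1 is the unperturbed formula of [AR] for product-type data. When all the $\mathcal K_H$ vanish, it also computes the index for fibered corner metrics (Corollary 5.1).

We treat only product-type data and do not consider smoothing perturbations. Locally symmetric spaces of higher rank have corners of a different type and are not covered.

As in [B, MP, AR], we compare the limits of $\operatorname{Ch}(\mathbb A)$ at $\sigma=0$ and $\sigma=\infty$. We do not construct a heat calculus. Near a corner of codimension $k$ the metric has $k+1$ length scales, and at each point one can cut this list at a large gap. The directions on one side of the cut are treated together by Getzler rescaling. Those on the other side are treated as an abstract Hilbert space, with an error that is polynomial in their scale. One estimate of this kind, Proposition 3.2, gives the whole small time limit.

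The ingredients of that estimate are the local index theory of [BGV], the adiabatic localization of [BC, Da], and rescaled norms as in [BL]. We also use the conjugation method of Combes and Thomas [CT] and Kato's parallel transport of projections. An induction on depth with operator-valued coefficients was used for wedge metrics in [HLV].

Section 1 describes the geometry and Section 2 the Fredholm theory. Section 3 contains the rescaling argument. Theorem 1 is proved in Section 4 and its corollary in Section 5.

## 1. Iterated fibered cusp metrics

### 1.1. Behavior near the cusps

We follow [DLR, §1] for manifolds with fibered corners, except that $M$, $H$ and $Y_H$ denote interiors. The base $B$ is any manifold without boundary, and estimates are locally uniform on $B$. The bundles $H/Y_H$ and $Y_H/B$ are families of smaller depth, whose hypersurfaces are labelled by the $H'>H$ and the $H'<H$ respectively. If $H'<H$ then $\dim Y_{H'}<\dim Y_H$.

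Compatible collars give smooth functions $r_H\ge0$, with disjoint supports for incomparable hypersurfaces, such that
$$E_H=\{r_H>1\}=(1,\infty)\times H.$$
On $E_H$, the function $r_{H'}$ is pulled back from $Y_H$ if $H'<H$, and from $H$ if $H'>H$. We write $|r|=\sum r_H$ and $\tilde w_H=w_He^{r_H}$.

Our data are a vertical metric, a horizontal distribution annihilated by every $dr_H$, and a graded Hermitian bundle $W$ with an even unitary connection. They are of **product type** if the following hold on each $E_H$.

- The metric is (1), for product-type data on $H/Y_H$ and $Y_H/B$. The horizontal distribution is the composite of theirs, and $W$ is pulled back from $H$ with its connection.
- For $H'<H$, the data on $H/Y_H$ are translation invariant in $r_{H'}>1$. On $E_{H'}\cap E_H$ the two descriptions come from a single tower of fibrations with connections.

By translation invariance, estimates for $H/Y_H$ that are locally uniform on $Y_H$ are uniform. The metric is complete, because $dr_H$ is bounded wherever $w_H$ is.

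To treat both parities at once, we use the $\mathrm{Cl}_n$-linear spinor bundle, whose fiber is $\mathrm{Cl}_n$. We also let $W$ carry a parallel graded action of some $\mathrm{Cl}_q$, and call $n+q$ the **degree** of the family. Then $(Y_H/B,\mathcal K_H)$ and $C_H$ are again product-type families.

Supertraces are $\mathrm{Cl}_{n+q}$-supertraces. They are multiplicative, and normalized so that left multiplication by the volume element of $\mathrm{Cl}_n$ has supertrace $(4\pi)^{n/2}(2\pi i)^{-n/2}$. For even $n$ and $q=0$ this is the usual supertrace on spinors. In $\hat A$ and $\operatorname{Ch}$, the part of degree $j$ is divided by $(2\pi i)^{j/2}$. Forms on the base are written on the left. On $E_H$ the fiber is oriented by $(\partial_{r_H},Y_H,Z_H)$, and $Z_H$ has the induced spin structure.

### 1.2. Asymptotics of the connection

A **scaled chart** on a Riemannian manifold consists of coordinates $u^a$ on a ball of fixed radius, a frame $f_a$, integers $\ell(a)$ called levels, and positive functions $\lambda_a$. We require that $e_a=\lambda_af_a$ be orthonormal and that:

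1. the matrix $(f_au^b)$, its inverse and the functions $f_a\log\lambda_b$ are bounded with all derivatives;
2. $f_au^b=f_a\lambda_b=0$ if $\ell(a)>\ell(b)$;
3. $[f_a,f_b]$ involves only those $f_c$ with $\ell(c)\ge\max(\ell(a),\ell(b))$;
4. $\lambda_a\le C\lambda_b$ if $\ell(a)\le\ell(b)$.

Near a corner $H_1<\dots<H_k$, the fibers of $M$ are towers of Riemannian submersions. Lifts of translation invariant frames on the floors of the tower give scaled charts with uniform bounds, with $\lambda_a=e^{r_1+\dots+r_i}$ on level $i$. The base $B$ can be included as a lowest level, with arbitrarily small $\lambda_a$.

**Lemma 1.1.** *In a scaled chart, the Christoffel symbols of the frame $f_a$ and the functions*
$$\langle\nabla_{f_a}e_b,e_c\rangle,\qquad \langle R(e_i,e_j)f_b,f_c\rangle$$
*are bounded with all derivatives. For $b\neq c$, the first of these functions is $O\big(\lambda_b\lambda_c\max(\lambda_a,\lambda_b,\lambda_c)^{-2}\big)$ with all derivatives.*

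*Proof.* By (2) and (3), each nonzero term in the Koszul formula for $\langle\nabla_{f_a}f_b,f_c\rangle$ is a bounded function times $\lambda^{-2}$, where $\lambda$ belongs to an index of highest level among $a,b,c$. Multiplying by $\lambda_c^2$, or by $\lambda_b\lambda_c$, gives the claims about the connection. Hence $\langle R(f_b,f_c)e_i,e_j\rangle$ is bounded with all derivatives, and it equals $\langle R(e_i,e_j)f_b,f_c\rangle$. ∎

Consider a Riemannian submersion in which every horizontal $\lambda_a$ is at most $x$ times every vertical one. By the lemma, its Levi-Civita connection is the direct sum of the horizontal and vertical connections, up to $O(x)$ with all derivatives.

Let $V_H=\mathbb R_r\times Y_H$, with the metric $g_{Y_H}+w_H^{-2}dr^2$. Invariance under translations and reflections of $r$ gives the first identity below. The preceding remark, with $x=e^{-r_H}$, then gives the second:
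$$\hat A(V_H/B)=\hat A(Y_H/B),\qquad \iota_{\partial_{r_H}}\hat A(M/B)=O(e^{-r_H})\ \text{ on }E_H.\tag{1.1}$$
Consequently $\int_{M/B}\hat A(M/B)\,\alpha$ converges exponentially whenever $\alpha$ is pulled back from $H$ on each $E_H$.

### 1.3. Dirac operators and superconnections

Operators act on half-densities. The rescaled Bismut superconnection over $B\times\mathbb R^+_\sigma$ is
$$\mathbb A=\sigma D+\nabla+\sigma^{-1}T.$$
Here $\nabla$ is the unitary connection on fiberwise $L^2$ sections, including $d\sigma\,\partial_\sigma$. The two-form $T$ is $-\frac14$ times Clifford multiplication by the curvature of the fibration, and is bounded.

Suppose that a Riemannian spin manifold $V$ maps to $B\times\mathbb R^+$. The pull-back of $M$, with the metric $g_V+\sigma^{-2}g$, has Dirac operator
$$\mathbf D=D_V^\nabla+\sigma D+\sigma^{-1}c(T).\tag{1.2}$$
Here $D_V^\nabla$ is the Dirac operator of $V$ twisted by $\nabla$, and $c$ is Clifford multiplication on $V$ [BGV, Theorem 10.19].

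In particular, writing $D_Z=D^V_H$ and $V=V_H$, we have on $E_H$
$$D=D_V^\nabla+\tilde w_HD_Z+\tilde w_H^{-1}c(T_Z),\tag{1.3}$$
$$\mathbb A=\mathbb A_V^\nabla+\sigma\tilde w_HD_Z+(\sigma\tilde w_H)^{-1}\mathbf m(T_Z).\tag{1.4}$$
In (1.4), $\mathbf m$ acts by $\sigma c$ on vertical covectors of $V/B$ and by exterior multiplication on covectors of $B$. To obtain it, put a metric on $B$ and apply (1.2) to each of the fibrations $E_H\to B$, $E_H\to V$ and $V\to B$. The coframe dual to the $f_a$ on $V_H$ has length $O(w_H)$, so the last term of (1.3) is $O(w_He^{-r_H})$.

In a **geometric trivialization**, nearby fibers are identified by horizontal transport along a smooth family of broken paths. This preserves the functions $r_H$ and the boundary fibrations. The identification is lifted to twisted spinors by an even Clifford-linear unitary bundle map, bounded with all derivatives in scaled charts.

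The $L^2$ spaces then become one Hilbert space $\mathcal H$, and the Sobolev spaces of the vector fields $f_a$ become one space $H^1_b$. We have $\nabla=d+\omega$, with $\omega$ smooth from $H^1_b$ to $\mathcal H$, and $\omega$ commutes with functions of the $r_H$. Smoothness of a family of operators always refers to the operator norm.

## 2. Families of Dirac operators and the Fredholm criterion

The constant rank assumption is in force from now on. It is inherited by the families $H/Y_H$, since a link of a link is a link.

The gradient of $r_H$ has length $w_H$, which is generally not bounded on the domain of $D$. We therefore use the Lipschitz weights
$$\rho_H=\big(r_H-N_0(1+\log w_H)\big)_+,\qquad \rho=\sum_H\rho_H,\qquad \Gamma_H=\{\rho_H>0\},$$
with $N_0$ large. They satisfy $|d\rho_H|\le Cw_H1_{\Gamma_H}$. Induction along the partial order shows that $c|r|-C\le\rho\le|r|$.

**Proposition 2.1.** *The following hold locally on $B$, in any geometric trivialization.*

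*(a) There are a Hilbert space $\mathcal D\subset H^1_b$ and even Clifford-linear unitaries $U_b$, smooth on $\mathcal H$ and on $H^1_b$, such that $U^{-1}DU$ has domain $\mathcal D$ and is smooth from $\mathcal D$ to $\mathcal H$.*

*(b) If $N_0$ is large, then $1_{\Gamma_H}w_HU$ is smooth from $\mathcal D$ to $\mathcal H$.*

*(c) If all $\mathcal K_H$ vanish, one can take $U=1$ and $\mathcal D=\{u: e^{|r|}u,\ \nabla^{g}u\in L^2\}$. The resolvent then lies in a Schatten class.*

*(d) $D$ is Fredholm if and only if every $D^{\mathcal K}_H$ is invertible.*

*(e) Suppose that $D$ is Fredholm and that the projection $P$ onto its null space has constant rank. Then $U$ can be chosen so that $U^{-1}PU$ is constant. Moreover $U^{-1}e^{\delta\rho}P$ is smooth from $\mathcal H$ to $\mathcal D$ for small $\delta>0$.*

We call the trivialization given by $U$ a **regular gauge**.

*Proof.* For closed fibers these are standard facts. We assume the proposition for all families of smaller depth.

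*Step 1: an estimate in the cusp.* Fix $H$ and drop it from the notation. Let $P_Z$ be the projection onto $\mathcal K$.

In a regular gauge for $H/Y$, the projection $P_Z$ is constant and $\nabla=d+\omega$, where $\omega$ is skew-symmetric and bounded on the domain of $D_Z$. The derivative of $D_Z$ vanishes on the range of $P_Z$, so it is bounded by $D_Z$. Hence on each link
$$\big|\langle c(f^a)[\nabla_{f_a},\tilde wD_Z]u,u\rangle\big|\le Cw\,\|\tilde wD_Zu\|\,\big(\|D_Zu\|+\|u\|\big).$$
These are the cross terms in $\|(D_V^\nabla+\tilde wD_Z)u\|^2$. Since $w=e^{-r}\tilde w$, (1.3) gives
$$\|D_V^\nabla u\|+\|\tilde wD_Zu\|\le C\big(\|Du\|+\|wu\|\big)\tag{2.1}$$
for $u$ compactly supported in $r>R_0$, with $R_0$ large. The left side controls $\|\tilde w(1-P_Z)u\|$.

*Step 2: proof of (a).* Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $\pi/2$ on $[2,\infty)$. With $\vartheta_H=\vartheta(r_H/L_H)$ and $L_H>R_0$, put
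$$\varphi_H=\sin\vartheta_H\prod_{H'<H}\cos\vartheta_{H'},\qquad \varphi_0=\prod_H\cos\vartheta_H .$$
The squares of these functions sum to one. The function $\varphi_0$ has compact support, and $\varphi_H$ is a function on $V_H$ supported over a compact part of $Y_H$. Choosing the $L_H$ large, successively from the minimal $H$ upward, makes all the gradients as small as we like.

Subdivide further over small charts of the $Y_H$. This gives functions $\varphi_\alpha$ with bounded gradients and $\sum\varphi_\alpha^2=1$. On each patch let $U_\alpha$ be a regular gauge for the links, composed with the bundle map that compares the two geometric trivializations. Let $\mathcal D_\alpha$ be the space of sections supported in $\operatorname{supp}\varphi_\alpha$ with finite norm
$$\|\partial_{r,y}u\|+\|e^rD_Zu\|+\|u\|,$$
where $D_Z$ is frozen at one point. On the compact patch take $U_\alpha=1$ and the $H^1$ norm.

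Then $\mathcal D_\alpha\subset H^1_b$, and $D_\alpha=U_\alpha^{-1}DU_\alpha$ is smooth from $\mathcal D_\alpha$ to $L^2$ by (1.3). By (2.1) and ellipticity in $(r,y)$, the norm of $\mathcal D_\alpha$ is equivalent to the graph norm of $D_\alpha$. So $(1,D_\alpha):\mathcal D_\alpha\to L^2\oplus L^2$ has a smooth left inverse.

Put
$$Iu=(U_\alpha^{-1}\varphi_\alpha u)_\alpha,\qquad I^*(u_\alpha)=\sum\varphi_\alpha U_\alpha u_\alpha.$$
Then $I^*I=1$, and $I$ identifies the domain of $D$ with the range of $\Pi=II^*$ in $\bigoplus\mathcal D_\alpha$. The entries of $\Pi$ are smooth on $L^2$ and on $H^1_b$, and
$$D_\alpha\Pi_{\alpha\beta}=\Pi_{\alpha\beta}D_\beta+U_\alpha^{-1}c\big(d(\varphi_\alpha\varphi_\beta)\big)U_\beta .$$
Applying the left inverse shows that $\Pi$ is smooth on $\bigoplus\mathcal D_\alpha$ too.

Solve $d\,\mathcal U=[d\Pi,\Pi]\,\mathcal U$ along rays from $b_0$, with $\mathcal U_{b_0}=1$. The solution is smooth on all three spaces and unitary on $L^2$, and it intertwines $\Pi_{b_0}$ with $\Pi_b$. Then $U_b=I_b^*\,\mathcal U_bI_{b_0}$ satisfies (a).

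*Step 3: proof of (b) and (c).* It suffices to work on each patch. The function $w_H1_{\Gamma_H}$ is bounded except on patches belonging to some $H'<H$. On such a patch $w_H=\tilde w_{H'}w_H^Z$, where the superscript refers to the link $Z=Z_{H'}$. For large $N_0$ we have $\Gamma_H\subset\Gamma_H^Z$ there.

On the range of $1-P_Z$, the factor $\tilde w_{H'}$ is absorbed by the norm of $\mathcal D_\alpha$, and (b) for $Z$ applies. On the range of $P_Z$, use
$$\tilde w_{H'}\le e^{r_H/N_0}\le Ce^{\delta\rho^Z}\quad\text{on }\Gamma_H,$$
which holds for large $N_0$, together with (b) and (e) for $Z$. This proves (b).

If all $\mathcal K_H$ vanish, the same argument shows that $e^{|r|}=\tilde w_{H'}e^{|r|^Z}$ is bounded on the domain. By Lemma 1.1 the curvature terms in the Lichnerowicz formula are $O(e^{2|r|})$. This gives the description of $\mathcal D$ in (c), which is preserved by geometric trivializations. The inclusion of $H^1_b\cap e^{-|r|}L^2$ in $L^2$ is in a Schatten class.

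*Step 4: the cylinder.* The vertical families of $(Y_H/B,\mathcal K_H)$ are horizontal families of the $H'/Y_{H'}$ with $H'<H$. By (d) in smaller depth they are invertible, so (c) applies to $D^{\mathcal K}_H$.

Suppose that $D^{\mathcal K}_H$ is invertible. We claim that the Dirac operators of $C_H$ and of all its links are invertible. The links of $C_H$ arise from the links of $Y_H$ by the same construction. By induction they are invertible, and (c) applies to $C_H$. It remains to exclude null vectors.

Let $c_0$ be Clifford multiplication by the unit covector along the circle. A Fourier mode of a null vector satisfies
$$(D^{\mathcal K}_H+i\xi w_Hc_0)u=0,\qquad \xi\in\mathbb R.$$
Pair this with $c_0u$. The operator $c_0D^{\mathcal K}_H$ is symmetric, so the imaginary part gives $\xi\|w_H^{1/2}u\|^2=0$. Thus $u=0$ if $\xi\ne0$, and $u=0$ by hypothesis if $\xi=0$.

Now decompose $L^2(\mathbb R)$ into Bloch waves with parameter $\theta\in[0,2\pi]$. It follows that the Dirac operator $D_K$ of $V_H/B$ twisted by $\mathcal K_H$ has the constant domain $\{u:w_Hu,\nabla^g u\in L^2\}$, and that
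$$\|w_Hu\|\le C\|D_Ku\|.\tag{2.2}$$

*Step 5: proof of (d).* By (1.3),
$$P_ZDu=D_KP_Zu+O(w)(1-P_Z)u+O(we^{-r})u.$$
If the horizontal families are invertible, combine this with (2.1) and (2.2). After increasing $R_0$, we get $\|wu\|\le C\|Du\|$ for $u$ supported in $r>R_0$. Apply this to the $\varphi_Hu$, with small gradients. The result is $\|u\|\le C(\|Du\|+\|\varphi_0u\|)$, so $D$ is Fredholm.

Conversely, suppose that some $D^{\mathcal K}_H$ is not invertible. Choose $\phi\in C_c^\infty(Y_H;\mathcal K_H)$ of norm one with $D^{\mathcal K}_H\phi$ small. Multiply it by a wide normalized bump function of $r$, to get $u$ with $D_Ku$ small. As the bump is translated to infinity, (1.3) gives
$$D\big(u-\tilde w^{-1}D_Z^{-1}(1-P_Z)D_V^\nabla u\big)=D_Ku+o(1),$$
and the correction to $u$ tends to zero. So $0$ is in the essential spectrum of $D$.

*Step 6: proof of (e).* As a Riesz projection, $U^{-1}PU$ is smooth from $\mathcal H$ to $\mathcal D$. The transport of Step 2 makes it constant.

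By (b), the family $D_s=D-s\,c(d\rho)$ is holomorphic in $s$ and smooth in $b$, as a map from the domain to $\mathcal H$. For imaginary $s$ it equals $e^{s\rho}De^{-s\rho}$. By analytic continuation, its Riesz projection near $0$ is $P_s=e^{s\rho}Pe^{-s\rho}$ for all small $s$, and $D_sP_s=0$. The null space is locally spanned by sections $Pf$ with $f$ compactly supported, and $e^{s\rho}Pf=P_se^{s\rho}f$. This proves (e). ∎

Steps 4 and 5 prove Theorem 1(i).

## 3. The Bismut superconnection and its rescaling

From now on $D$ is Fredholm. We let $\sigma$ range over $(0,C]$, or over $(0,\infty)$ if $\ker D$ has constant rank, and put $\sigma_-=\min(\sigma,1)$. Derivatives and forms are measured in the variables $(b,\log\sigma)$. The letter $m$ denotes exponents that depend only on dimensions.

### 3.1. The heat operator

Write $\mathbb A=\sigma D+\mathbb A_+$ and $R=(z-\sigma D)^{-1}$. Then
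$$\mathcal R(z)=(z-\mathbb A)^{-1}=\sum_kR(\mathbb A_+R)^k,\qquad e^{-\mathbb A^2}=\frac1{2\pi i}\int e^{-z^2}\mathcal R(z)\,dz,\tag{3.1}$$
on the contour $|\operatorname{Im}z|=1+\frac12|\operatorname{Re}z|$. The sum is finite, and $\mathcal R(z)$ is a differential operator in $(b,\log\sigma)$ with operator coefficients. Bounds that are polynomial in $z$ are harmless in (3.1), and we suppress them. By local elliptic regularity, $e^{-\mathbb A^2}$ has a smooth kernel.

Let $\mu_k$ denote the $k$-th singular value of an operator.

**Lemma 3.1.** *For all $\epsilon>0$ and $N$,*
$$\mu_k\big(e^{-\epsilon\rho}e^{-\mathbb A^2}\big)\le C_{\epsilon,N}\,(\sigma_-^{-m}/k)^N,\tag{3.2}$$
*and the same holds for all derivatives of $e^{-\mathbb A^2}$. If $\ker D$ has constant rank, then in operator norm*
$$e^{-\mathbb A^2}=Pe^{-(P\nabla P)^2}P+O(\sigma^{-1})\quad\text{as }\sigma\to\infty.\tag{3.3}$$

*Proof.* For small $s$, consider $R_s=e^{s\rho}Re^{-s\rho}=(z-\sigma D_s)^{-1}$ as a map from $\mathcal H$ to the domain.

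For bounded $\sigma$, the operator $\sigma R$ is uniformly bounded between these spaces. By Proposition 2.1(b) and a Neumann series, $R_s=O(\sigma^{-1})$ with all derivatives.

In the constant rank case, $(\zeta-D_s)^{-1}-P_s/\zeta$ is holomorphic near $\zeta=0$ and bounded in the sectors $|\operatorname{Im}\zeta|\ge\frac14|\operatorname{Re}\zeta|$. Taking $\zeta=z/\sigma$ gives $R_s=P_s/z+O(\sigma^{-1})$ with all derivatives. For $s=0$, substitution in (3.1) yields (3.3).

Since $\mathbb A_+$ commutes with $\rho$, the coefficients of $\mathcal R_s=e^{s\rho}\mathcal Re^{-s\rho}$ and their derivatives are $O(\sigma_-^{-m})$ from $\mathcal H$ to $H^1_b$. For $s>0$, the map $e^{-s\rho}:H^1_b\to\mathcal H$ has $\mu_k=O(k^{-1/(n+1)})$. Now factor
$$e^{-Ns\rho}e^{-\mathbb A^2}=\Big(\prod_{j=1}^Ne^{-s\rho}\mathcal R_{-(N-j)s}(i)\Big)\,(i-\mathbb A)^Ne^{-\mathbb A^2},$$
with $Ns$ small. The last factor is estimated by a contour integral as in (3.1). Since $\mu_{Nk}(X_1\cdots X_N)\le\prod\mu_k(X_j)$, we obtain (3.2) after renaming $N$. ∎

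Let $\mathbb A_K$ be the superconnection of the cylinder $V_H/B$ twisted by $\mathcal K_H$. By (2.2) the same proof applies to $\mathbb A_K$, and there any Lipschitz function of the $r$'s may be used for conjugation. In the situation of Proposition 2.1(c) no weight is needed, and $e^{|r|}e^{-\mathbb A^2}$ is of trace class.

For a bounded function $\chi$ with fiberwise compact support, we write $\operatorname{Ch}(\mathbb A;\chi)$ for $\operatorname{Str}(\chi e^{-\mathbb A^2})$, normalized as in §1.1.

### 3.2. Rescaling with several scales

Let $\mathbf D$ be a twisted Dirac operator on a complete manifold. Suppose that an open set of this manifold fibers, by a map $\pi$, over a scaled chart $V$, and that $\mathbf D$ has the form (1.2) there. We assume that the map $V\to B$ takes values in a fixed compact set, and that this map and $d\log\sigma$ are bounded with all derivatives. Let $F$ be the pointwise supertrace of $e^{-\mathbf D^2}$, regarded as a density.

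**Proposition 3.2.** *There is $\varepsilon>0$, depending only on dimensions, with the following property. Fix $C_0$, and suppose that for a small number $x$ we have, at the center of the chart,*
$$x^{C_0}\le\lambda_a\le x,\qquad x^{\varepsilon}\le\sigma\le x^{-C_0}.$$
*Let $\chi$ be a function of the $r_H$ of the fiber, with $|\chi|\le1$ and support in $|r|\le C_0|\log x|$. Then, on the Riemannian ball $\Omega$ of radius one about the center,*
$$\int_\Omega\Big|\pi_*(\chi F)-\big[\hat A(V)\operatorname{Ch}(\mathbb A;\chi)\big]_{\rm top}\Big|\le Cx^{1/4}\int_\Omega du .$$

The measure on the right is the coordinate measure, which is much smaller than the Riemannian one. The $\lambda_a$ need not be comparable to each other.

*Proof.* Let $d=\dim V$. From here on $\lambda_a$ denotes its value at the center. After a triangular linear change of coordinates, $f_a=\partial_{u^a}$ at the center $u=0$. Put $v^a=u^a/\lambda_a$, and work on the ball $|v|<L=x^{-\varepsilon}$.

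*Step 1: geometry.* By the definition of a scaled chart, $\partial_{v^a}=e_a+O(xL)$ in the frame $e$. The first $v$-derivatives of the metric are $O(x)$.

Let $\tilde f_a$ be the parallel transport of $f_a(0)$ along coordinate rays, and put $\tilde e_a=\lambda_a\tilde f_a$. By Lemma 1.1, $\tilde f_a=f_a+O(xL)$ in the frame $f$, and $\tilde e_a=e_a+O(xL)$ in the frame $e$. In a radial gauge the connection form is an integral of the curvature. Therefore
$$\langle\nabla_{\partial_{v^i}}\tilde e_b,\tilde e_c\rangle=\lambda_b\lambda_c\Big(\tfrac12\sum_jv^j\,\big\langle R(f_b,f_c)e_j,e_i\big\rangle(0)+O(xL^2)\Big).\tag{3.4}$$

Trivialize the spinors of $V$ by $\tilde e$, and use a regular gauge on the fibers. With $\sigma$ and $D$ frozen at the center, set
$$\|u\|_{\mathcal V}^2=\|\partial_vu\|^2+\|\sigma Du\|^2+\|u\|^2 .$$
This norm controls $\sigma_-\|u\|_{\mathcal D}$. It also controls $\sigma$ times any derivative of $D$ applied to $u$. For large $\sigma$ this is because $P$ is constant in the gauge.

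*Step 2: rescaling.* Identify $\mathrm{Cl}_d$ with $\Lambda\mathbb C^d$, so that $c_a=c(\tilde e_a)=\mathfrak e_a-\mathfrak i_a$. Let $\kappa=x^{3\varepsilon}$, and let $G$ multiply the basis vector indexed by $I$ by $\prod_{a\in I}(\kappa/\lambda_a)$. Then $\|G^{\pm1}\|\le x^{-C}$, and
$$G\,\lambda_ac_a\,G^{-1}=\kappa\,\mathfrak e_a-\kappa^{-1}\lambda_a^2\,\mathfrak i_a .\tag{3.5}$$

Squaring (1.2), with all tensors evaluated on the frame $\tilde e$, gives
$$\begin{aligned}\mathbf D^2={}&\nabla^*\nabla+\tfrac14\mathrm{scal}_V+\sigma^{-1}\sum[c_a,c(T)]\nabla_a\\&+\sigma^2D^2+\sum c_a[\nabla_a,\sigma D]+c(\nabla^2)+[D,c(T)]+\sum c_a\,c\big(\nabla_a(\sigma^{-1}T)\big)+\sigma^{-2}c(T)^2 .\end{aligned}$$
Since $\tilde e_a=\lambda_a\tilde f_a$, every Clifford generator $c_a$ that occurs comes with a factor $\lambda_a$. By (3.4), this is also true inside $\nabla^*\nabla$. The scalar curvature is $O(x^2)$, and the third term has a spare factor $\lambda_a\le x$.

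Consider the remaining coefficients in the second line, other than $\sigma^2D^2$. They and their first derivatives in the chart coordinates are $O(\sigma_-^{-2})$ as forms on $\mathcal V$. Indeed, we read a product such as $\omega D$ or $\omega\omega$ by placing one factor on each argument of the form.

Let $\mathcal L=G\mathbf D^2G^{-1}$, and let
$$\mathcal L_0=-\sum_i\Big(\partial_{v^i}+\frac{\kappa^2}4\sum_jv^jR_{ji}\Big)^2+\mathbb A^2_\kappa .$$
Here $R_{ji}$ is the curvature two-form of $V$ at the center. The operator $\mathbb A_\kappa^2$ is the pull-back of $\mathbb A^2$ at the center, with $j$-forms multiplied by $\kappa^j$. By (3.4) and (3.5), as forms on $\mathcal V$,
$$\mathcal L-\mathcal L_0=O(xL^2\sigma_-^{-2}\kappa^{-1})=O(x^{1/2}),$$
$$\mathcal L_0-(-\Delta_v+\sigma^2D^2)=O(\kappa L+\kappa\sigma_-^{-2})=o(1),$$
provided that $\varepsilon\le1/14$. The same estimates without the conjugation show that
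$$\|u\|_{\mathcal V}\asymp\|\mathbf Du\|+\|u\|\qquad\text{for $u$ supported over }|v|<L.\tag{3.6}$$

*Step 3: the operator norm.* Impose Dirichlet conditions at $|v|=L$. Both $\mathcal L$ and $\mathcal L_0$ are small form perturbations of one nonnegative self-adjoint operator. The resolvent identity on a sectorial contour therefore shows that their heat operators differ by $O(x^{1/2})$ in norm.

Let $\beta$ be the characteristic function of $|v|<2$. After multiplying by $\beta$ on both sides, the boundary conditions can be removed at a cost of $O(x^{-C}e^{-cL^2})$. For $\mathcal L$ this follows from finite propagation speed for $\mathbf D$. For $\mathcal L_0$, take the product $K_0$ of Mehler's kernel with $e^{-\mathbb A_\kappa^2}$, cut it off near $|v|=L/2$, and apply Duhamel's formula. Hence
$$X=\beta\chi\,Ge^{-\mathbf D^2}G^{-1}\beta\quad\text{and}\quad X_0=\beta\chi K_0\beta\quad\text{satisfy}\quad\|X-X_0\|\le Cx^{1/2}.\tag{3.7}$$
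In $X_0$ we have frozen $U^{-1}\chi U$ at the center, which changes it by $O(x)$.

*Step 4: the trace norm.* We claim that for every $N$
$$\mu_k(X),\ \mu_k(X_0)\le C_N\,x^{-C}(x^{-m\varepsilon}/k)^N,\tag{3.8}$$
with $C$ independent of $N$. For $X_0$ this follows from (3.2) and the smoothness of Mehler's kernel.

For $X$, let $\Theta=\exp(-(\rho-R')_+)$ with $R'=C'|\log x|$. Take $C'$ so large that $\Theta=1$ on the support of $\chi$, and that $\sigma e^{-\delta R'}\le1$. Then $\sigma|d\log\Theta|_g$ is uniformly bounded from $\mathcal V$ to $L^2$. For bounded $\sigma$, and on the range of $1-P$, this is Proposition 2.1(b). On the range of $P$ it follows from (b) and (e).

Let $\beta_1,\beta_2$ be fixed smooth cutoffs in $v$, with $\beta_2=1$ on the support of $\beta_1$. For small $s\geq0$, (3.6) now gives
$$\|\Theta^s\beta_1u\|_{\mathcal V}\le C\big(\|\Theta^s\beta_2\mathbf Du\|+\|\Theta^s\beta_2u\|\big).$$
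For $s'>0$ and over a fixed ball, $\Theta^{s'}:\mathcal V\to L^2$ has $\mu_k\le C\sigma_-^{-1}(R')^mk^{-1/m}$.

So for any Schwartz function $f$, the operator $\Theta^{s+s'}\beta_1f(\mathbf D)$ is an operator with this bound on its singular values, composed with the pair
$$\big(\Theta^s\beta_2\mathbf Df(\mathbf D),\ \Theta^s\beta_2f(\mathbf D)\big).$$
Iterating with nested cutoffs and small $s'$ proves (3.8).

Use (3.7) for $k\le x^{-(m+1)\varepsilon}$, and (3.8) with large $N$ for the other $k$. This gives
$$\|X-X_0\|_1\le Cx^{1/2-(m+1)\varepsilon}.$$

*Step 5: the supertrace.* The supertrace reads off the coefficient of $c_1\cdots c_d$. This is the matrix entry from $\Lambda^0$ to $\Lambda^d$, and conjugation by $G$ multiplies it by $\kappa^d/\prod\lambda_a$. On the diagonal, Mehler's kernel equals
$$(4\pi)^{-d/2}\det{}^{1/2}\frac{\kappa^2R/2}{\sinh(\kappa^2R/2)}$$
[BGV, §4.2]. Also $du=\prod\lambda_a\,dv$.

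Pair $X-X_0$ with bounded functions of $v$. We obtain the asserted inequality, with the form frozen at the center and with error $\kappa^{-d}x^{1/2-(m+1)\varepsilon}$. This is at most $x^{1/4}$ if $\varepsilon$ is small. By Lemmas 1.1 and 3.1, unfreezing the form costs $O(x^{1-m\varepsilon})$. ∎

## 4. The families index theorem

We will use the Landau–Kolmogorov inequality in the following form, and refer to it as *interpolation*. Suppose that a Banach-valued function has all derivatives $O(\Lambda)$ and is itself $O(\gamma\Lambda)$, with $\gamma\le1$. Then each of its derivatives is $O(\gamma^{3/4}\Lambda)$. The small constant $\delta>0$ may change from line to line.

### 4.1. The heat kernel in the cusps

Let $\psi=\min(\rho_H,1)$, with $N_0>R_0$. Multiplication by $\psi$, followed by the inclusion of $\mathcal K_H$ in the sections over the link, defines an operator $J$ from sections over the cylinder $V_H$ to sections over $M$. Its adjoint is $J^*=\psi P_Z$.

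**Lemma 4.1.** *Let $\chi$ be a bundle endomorphism of norm at most one, supported where $|r|\le a$ and $\rho_H\ge a'$. For every $\epsilon>0$,*
$$\big\|\chi\big(e^{-\mathbb A^2}-Je^{-\mathbb A_K^2}J^*\big)\big\|_1\le C_\epsilon(\sigma+\sigma^{-1})^m\,e^{\epsilon a-\delta a'},$$
*with $\delta$ independent of $\epsilon$.*

*Proof.* We suppress powers of $\sigma+\sigma^{-1}$. By (1.4),
$$\mathcal E:=J^*\mathbb A-\mathbb A_KJ^*=-\sigma c(d\psi)P_Z+\psi P_Z\mathbb A_V^\nabla(1-P_Z)+(\sigma\tilde w_H)^{-1}\psi P_Z\,\mathbf m(T_Z).$$
Each term is a smooth family of bounded operators composed with $1_{\Gamma_H}w_H$. So $\mathcal E$ is smooth from the domain of $D$ to $L^2$, by Proposition 2.1(b).

The first term is supported where $\rho_H\le1$. The second gains a factor $e^{-r_H}$, by (2.1) applied to $\psi u$. The third contains such a factor explicitly. Hence $e^{\rho_H}\mathcal E$ is bounded on the domain. By interpolation on the sets $j\le\rho_H\le j+1$, the family $e^{\rho_H/2}\mathcal E$ is smooth.

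Estimate (2.1) also shows that $e^{\rho_H}(1-JJ^*)$ is bounded on the domain. Now
$$\mathcal R-J\mathcal R_KJ^*=(1-JJ^*)\mathcal R+J\mathcal R_K\,\mathcal E\,\mathcal R,$$
and $\mathcal R_K$ can be conjugated by $e^{\delta\rho_H}$. By (3.1), the operator in the lemma has norm $O(e^{-\delta a'})$.

By Lemma 3.1, the same operator satisfies $\sum\mu_k^{1/2}=O(e^{\epsilon a})$. Since $\sum\mu_k\le\mu_1^{1/2}\sum\mu_k^{1/2}$, the lemma follows. ∎

### 4.2. The Chern character

**Lemma 4.2.** *The pointwise supertrace of $e^{-\mathbb A^2}$ is integrable over the fibers. Its integral $\operatorname{Ch}(\mathbb A)$ is smooth, with all derivatives $O(\sigma_-^{-m})$. If $|\chi|\le1$ and $\chi=1$ on $|r|\le a$, then*
$$\operatorname{Ch}(\mathbb A)-\operatorname{Ch}(\mathbb A;\chi)=O(\sigma_-^{-m}e^{-\delta a}).\tag{4.1}$$
*If $\ker D$ has constant rank, then $\operatorname{Ch}(\mathbb A)=\operatorname{Ch}(\ker D,P\nabla P)+O(\sigma^{-\delta})$ as $\sigma\to\infty$, with all derivatives.*

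*Proof.* Reflect the cylinder in any level set of $r$, and change the sign of the Clifford generator $c_0$. This preserves $\mathbb A_K$. So the kernel of $e^{-\mathbb A_K^2}$ on the diagonal does not contain $c_0$, and the pointwise supertrace of $Je^{-\mathbb A_K^2}J^*$ vanishes.

The shell $a\le|r|\le a+1$ is covered by the sets $\rho_H\ge ca-C$. By Lemma 4.1, the pointwise supertrace of $e^{-\mathbb A^2}$ has $L^1$ norm $O((\sigma+\sigma^{-1})^me^{-\delta a})$ on this shell.

For $\sigma\ge1$ in the constant rank case, subtract the pointwise supertrace of $Pe^{-(P\nabla P)^2}P$. This decays exponentially, by Proposition 2.1(e). On the shell the difference is $O(\sigma^me^{-\delta a})$. It is also $O(\sigma^{-1/2}e^{\epsilon a})$ for every $\epsilon>0$, by (3.2) and (3.3). A weighted geometric mean of these two bounds is $O(\sigma^{-\delta}e^{-\delta a})$.

Sum over the shells. The bounds on derivatives follow from (3.2) by interpolation on each shell. ∎

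The form $\operatorname{Ch}(\mathbb A)$ need not be closed. The next lemma plays the role of the trace defect formula of [MP].

**Lemma 4.3.** *On $B\times\mathbb R^+$,*
$$d\operatorname{Ch}(\mathbb A)=\sum_H\int_0^{2\pi}\iota_{\partial_\theta}\operatorname{Ch}(\mathbb A_{C_H})\,d\theta .$$

*Proof.* Let $\chi_0$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\chi=\prod_H\chi_0(r_H-R_H)$, where $R_H=R\,N_1^{\dim Y_H}$. Since $\chi$ has compact support and $\mathbb A$ commutes with its heat operator,
$$d\operatorname{Str}(\chi e^{-\mathbb A^2})=\sum_H\operatorname{Str}\Big(\chi_0'(r_H-R_H)\prod_{H'\ne H}\chi_0(r_{H'}-R_{H'})\,[\mathbb A,r_H]\,e^{-\mathbb A^2}\Big).$$

On the support of the term indexed by $H$, we have $\log w_H\le CR_H/N_1$. If $N_1$ is large, then $\rho_H\ge R_H/2$ there, and $[\mathbb A,r_H]=\sigma c(dr_H)$ grows more slowly than $e^{\delta R_H/4}$. By Lemma 4.1 we may replace $e^{-\mathbb A^2}$ by $Je^{-\mathbb A_K^2}J^*$, with an error that tends to zero as $R\to\infty$.

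Let $\mathbb A_\theta=\mathbb A_K+i\theta[\mathbb A_K,r]$ act on $C_H$. The diagonal kernel of $[\mathbb A_K,r]e^{-\mathbb A_K^2}$ is the average over $\theta$ of the diagonal kernels of the trace class operators $[\mathbb A_K,r]e^{-\mathbb A_\theta^2}$. In particular it is integrable over $Y_H/B$.

The remaining cutoffs, compressed to $\mathcal K_H$, tend boundedly to the identity, and $\int\chi_0'=-1$. So the term indexed by $H$ tends to
$$-\frac1{2\pi}\int_0^{2\pi}\operatorname{Str}\big([\mathbb A_K,r]e^{-\mathbb A_\theta^2}\big)\,d\theta=\frac1{2\pi i}\int_0^{2\pi}\iota_{\partial_\theta}\operatorname{Str}e^{-\mathbb A_{C_H}^2}\,d\theta .$$
The equality holds because $\mathbb A_{C_H}^2=\mathbb A_\theta^2+i\,d\theta\,[\mathbb A_K,r]$. The factor $2\pi i$ is absorbed by the normalization of $\operatorname{Ch}$. ∎

### 4.3. The small time limit

**Lemma 4.4.** *For a Fredholm family of degree $n+q$, as $\sigma\to0$,*
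$$\operatorname{Ch}(\mathbb A)=\int_{M/B}\hat A(M/B)\operatorname{Ch}(W)-(-1)^{n+q}\sum_H\int_{Y_H/B}\hat A(Y_H/B)\,\hat\eta(H/Y_H)+O(\sigma^\delta),$$
*with all derivatives. If $\ker D$ has constant rank, the integral (2) converges to a smooth form.*

*Proof.* The limit has no $d\log\sigma$ component, so the second statement follows from the first and Lemma 4.2. By induction on the depth we may assume both statements for every $H/Y_H$. Denoting its superconnection by $\mathbb A_H$, we then have
$$\iota_{\sigma\partial_\sigma}\operatorname{Ch}(\mathbb A_H)=O\big(\min(\sigma,\sigma^{-1})^\delta\big).\tag{4.2}$$

Let $\mathbb T$ be a flat torus of dimension at most $\dim B+1$, and let $(b,\nu):\mathbb T\to B\times\mathbb R$ be a smooth map. For small $h$ put $\sigma=he^\nu$. Let $\widetilde M$ be the pull-back of $M$ to $\mathbb T$, with the complete metric
$$h^{-2N}g_{\mathbb T}+\sigma^{-2}g,$$
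where $N$ is large and fixed. Let $F$ be the pointwise supertrace of $e^{-\mathbf D^2}$ on $\widetilde M$. Let $\chi$ be the characteristic function of the set where all $r_H\le R=C_1|\log h|$, with $C_1$ large.

Fix a ball $\Omega\subset\mathbb T$ of $g_{\mathbb T}$-radius $h^N$. We compute
$$\mathcal I=\frac1{\operatorname{vol}_{\mathbb T}\Omega}\int_{\widetilde M|_\Omega}\chi F$$
in two ways.

*First computation.* Apply Proposition 3.2 with base $\mathbb T$ and $x=h^N$. By (4.1) and the derivative bounds of Lemma 4.2, $\mathcal I$ is, up to $O(h^\delta)$, the top coefficient of the pull-back of $\operatorname{Ch}(\mathbb A)$ at the center of $\Omega$.

*Second computation.* Take $\varepsilon$ as in Proposition 3.2, valid for all the dimensions that occur, and put
$$\sigma_H=\sigma\tilde w_H,\qquad \tau_H=h^{(\varepsilon/2)^{1+\dim Y_H}}.$$
Thus $\tau_{H'}\le\tau_H^{2/\varepsilon}$ for $H'<H$, and $h\le\tau_H^{2/\varepsilon}$. Define
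$$O_H=\{\sigma_H\ge\tau_H,\ \text{and }\sigma_{H'}<\tau_{H'}\text{ for all }H'<H\},\qquad O_0=\{\sigma_H<\tau_H\text{ for all }H\}.$$
These sets cover $\widetilde M$.

At any point, $\sigma w_H$ equals either $\sigma$ or $\sigma_{H'}$, where $H'$ is the largest hypersurface below $H$ with $r_{H'}>0$. Hence
$$\sigma w_H\le C\tau_H^{2/\varepsilon}\quad\text{on }O_H.\tag{4.3}$$
In particular $r_H\ge c|\log h|$ on $O_H$. So $O_H$ lies deep in $E_H$ and is a union of whole links. It also follows that the sets are disjoint, since two hypersurfaces whose ends meet are comparable.

*The region $O_H$.* Here $\widetilde M$ fibers over the pull-back $V$ of $V_H$, with fiber $Z_H$ and fiber scale $\sigma_H\ge\tau_H$. By (4.3), all the $\lambda_a$ of $V$ are at most $x=\tau_H^{1/\varepsilon}$. Proposition 3.2 therefore applies at every point of $O_H\cap\operatorname{supp}\chi$.

Sum it over a cover by unit balls with bounded overlap. The total coordinate volume is at most a power of $R$ times $\operatorname{vol}_{\mathbb T}\Omega$, so the resulting error in $\mathcal I$ is $O(h^\delta)$. By (4.1) we may drop the cutoff on the link. By Lemma 1.1 and (1.1) we may replace $\hat A(V)$ by $\hat A(Y_H/B)$.

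It remains to integrate $\hat A(Y_H/B)\operatorname{Ch}(\mathbb A_H)$. At a fixed point of $Y_H$ we have $dr_H=d\log\sigma_H$, and $\sigma_H$ runs from $\tau_H$ to a value at least $che^R$. By (4.2), the integral of $\iota_{\partial_{r_H}}\operatorname{Ch}(\mathbb A_H)$ over this range is
$$-\hat\eta(H/Y_H)+O(h^\delta).$$
The part of $Y_H$ that occurs contains the set $|r|\le c|\log h|$. By (1.1), its complement contributes $O(h^\delta)$.

Finally, $dr_H$ has to be moved past a form on $\mathbb T$ whose degree has the parity of $n+q$. So $O_H$ contributes the top coefficient of the pull-back of
$$-(-1)^{n+q}\int_{Y_H/B}\hat A(Y_H/B)\,\hat\eta(H/Y_H)+O(h^\delta).$$

*The region $O_0$.* Here all the $\lambda_a$ of $\widetilde M$ are $O(\max\tau_H)$, or $O(h)$ if the fibers are closed. Apply Proposition 3.2 with $V=\widetilde M$ and a point as fiber. In the same way, $O_0$ contributes $\int_{M/B}\hat A(M/B)\operatorname{Ch}(W)+O(h^\delta)$.

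*Conclusion.* Every coefficient of a form on $B\times\mathbb R$ is the top coefficient of its pull-back by a map that is locally a coordinate inclusion. Our estimates are uniform over bounded families of such maps. Comparing the two computations therefore proves the lemma in the supremum norm. The estimates for derivatives follow from Lemma 4.2 by the Landau–Kolmogorov inequality, in which the exponent $3/4$ may be replaced by any number less than one. ∎

*Proof of Theorem 1.* Part (i) was proved in Section 2. The family $C_H$ is invertible, by Step 4 of Proposition 2.1. So Lemma 4.4 shows that all the eta forms in (4) exist and are smooth, and (1.1) shows that the remaining integrals converge.

For (iii), contract the identity of Lemma 4.3 with $\partial_\sigma$ and integrate over $(0,\infty)$. By (2) and (3),
$$\lim_{\sigma\to\infty}\operatorname{Ch}(\mathbb A)-\lim_{\sigma\to0}\operatorname{Ch}(\mathbb A)+d\hat\eta(M/B)=-\sum_H\hat\eta_H^{\rm hor}.$$
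The two limits are given by Lemmas 4.2 and 4.4.

For (ii), choose finitely many compactly supported smooth sections over $M$ that span the cokernel of $D^+$ at every point of $B$. They define an odd self-adjoint operator $Q$ on $\mathcal H\oplus\mathbb C^k$. The null space of $D+Q$ has constant rank and represents $\operatorname{Ind}D+[\mathbb C^k]$.

Add $\sigma f(\sigma)Q$ to the superconnection, where $f=0$ for $\sigma\le1$ and $f=1$ for $\sigma\ge2$. Since $Q$ has a smooth compactly supported kernel, the proofs of Proposition 2.1(e), Lemma 3.1 and Lemmas 4.1–4.3 apply unchanged. For $\sigma\le1$ the Chern character has simply increased by $k$. The argument for (iii) now gives (4) modulo an exact form. ∎

**Remark.** If $H$ is minimal, then $w_H=1$ and $C_H$ is a product. For even $n$, multiplicativity of the supertrace gives $\operatorname{Ch}(\mathbb A_{C_H})=-\operatorname{Ch}(\mathbb A_{S^1})\operatorname{Ch}(\mathbb A_{Y_H})$, the sign coming from the two odd factors. The integral of $\iota_{\partial_\theta}\operatorname{Ch}(\mathbb A_{S^1})$ is a Gaussian integral equal to $-1$ for every $\sigma$. Hence $\hat\eta^{\rm hor}_H$ is the Bismut–Cheeger eta form of $D^{\mathcal K}_H$.

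## 5. The fibered corner families index theorem

The metric $e^{2|r|}g$ is an iterated fibered corner metric in the sense of [DLR]. Moroianu's conformal argument [Mo] carries Theorem 1 over to it.

**Corollary 5.1.** *Suppose that all vertical families are invertible, that $n$ is even and that $B$ is compact. For $0\le p\le1$, the Dirac operators $D_p$ of the metrics $e^{2p|r|}g$ form a Fredholm family, and*
$$\operatorname{Ch}(\operatorname{Ind}D_p)=\int_{M/B}\hat A(M/B)\operatorname{Ch}(W)-\sum_H\int_{Y_H/B}\hat A(Y_H/B)\,\hat\eta(H/Y_H),$$
*where the forms on the right are computed with $g$.*

*Proof.* Put $w=e^{|r|}$. On half-densities, conformal covariance reads $D_p=w^{-p/2}Dw^{-p/2}$. The metric $w^{2p}g$ is complete, so $D_p$ is essentially self-adjoint.

Let $Q$ be as in the proof of Theorem 1, and let $w$ act as the identity on $\mathbb C^k$. Let $P$ be the projection onto $\ker(D+Q)$, and put $\mathcal G=(D+Q+P)^{-1}$. By Proposition 2.1(c), the family $w\mathcal G$ and its adjoint are bounded and norm continuous. By complex interpolation, so is $w^{p/2}\mathcal Gw^{p/2}$. This family inverts a continuous finite rank perturbation of $D_p\oplus0$, so $D_p$ is a continuous Fredholm family.

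The identity
$$w^{p/2}\mathcal Gw^{p/2}\cdot w^{-p/2}(D+Q)w^{-p/2}=1-w^{p/2}Pw^{-p/2}$$
shows that the null space of $w^{-p/2}(D+Q)w^{-p/2}$ is contained in $w^{p/2}\ker(D+Q)$. The latter lies in $L^2$ by Proposition 2.1(c), so the two are equal. Thus $\operatorname{Ind}D_p=\operatorname{Ind}D$, and (4) applies with all $\mathcal K_H=0$. ∎
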